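\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Ocal}{\mathscr{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Algebroid maps and the exceptional subvarieties of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric powers $X^{(m)}$ of a complex projective variety cease to be hyperbolic when $m$ is large. We measure this failure for all $m$. Let $X$ be of general type and of dimension $n\ge 2$. We prove that a subvariety of $X^{(m)}$ whose cycles sweep out $X$ with primitive monodromy is of general type as soon as its dimension is at least $2m+n-2$. For every such $X$ and large $m$, the true threshold is $2m$ minus a term of order $\sqrt m$. We prove similar bounds for other monodromy groups, for uniruled subvarieties, and for holomorphic families of algebroid maps. As an application, if $X$ is defined over a large enough number field and all its subvarieties are of general type, the Bombieri--Lang conjecture implies that its primitive points of degree $m$ have a Zariski closure in $X^{(m)}$ of dimension asymptotic to $2m$.
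\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric powers beyond the hyperbolicity level}
Let $X$ be a smooth complex projective variety of dimension $n\ge 2$ and let $X^{(m)}=X^m/S_m$. Garcia-Fritz and Pasten \cite{GFP} define the \emph{hyperbolicity level} $h(X)$ as the largest $m$ for which $X^{(m)}$ is Brody hyperbolic, and they bound it from below in terms of the positivity of $\Omega^1_X$. This number is always finite. Our subject is the size of the non-hyperbolic part of $X^{(m)}$ when $m$ is arbitrary.

If $X$ is of general type then so is every $X^{(m)}$, by Arapura and Archava \cite{AA}. According to Lang \cite{Lang}, the entire curves and the rational points of $X^{(m)}$ should then be governed by those subvarieties which are not of general type. Little is known about them. The hyperbolicity criteria of Cadorel, Campana, and Rousseau \cite{CCR} and of \cite{GFP} compensate for ramification by positivity, so for a given $X$ they reach only finitely many $m$. To our knowledge, the best results valid for all $m$ are the following two from \cite{CCR}:
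\begin{itemize}
\item If $\Omega^1_X$ is ample, the subvarieties of $X^{(m)}$ of dimension at least $n(m-1)+2$ are of general type.
\item If $X$ is a smooth compactification of a ball quotient, a holomorphic map $\C^p\to X^{(m)}$ whose image is not contained in the boundary or in the singular locus has rank less than $n(m-1)+6$.
\end{itemize}

We will show that, for primitive monodromy, the correct order of magnitude is $2m$ instead of $nm$, whatever the dimension of $X$. For subvarieties, it is enough that $X$ be of general type.

\subsection{Some notation}
Subvarieties are closed and irreducible. A singular variety is of general type if a resolution is, and a point is of general type. We regard the points of $X^{(m)}$ as effective zero-cycles.

A subvariety $V\subseteq X^{(m)}$ has the incidence set $I_V=\{(v,x)\in V\times X : x\in v\}$. We call $V$ \emph{transitive} if its general cycle consists of $m$ distinct points and $I_V$ is irreducible. In that case the covering $I_V\to V$ has a transitive monodromy group $G_V\subseteq S_m$, and the image of $I_V$ in $X$ is a subvariety, the \emph{support} of $V$.

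For $V$ transitive and $m\ge 2$, let $k(V)$ be the largest number of blocks in a $G_V$-invariant partition of $\{1,\dots,m\}$ other than the partition into singletons. Thus
$$
1\le k(V)\le m/2 .
$$
We call $V$ \emph{primitive} if it is transitive and $k(V)=1$. This holds, for instance, when $G_V=S_m$.

Monodromy has to be taken into account. If $X\to\Pro^n$ is finite of degree $d\ge 2$ and $d$ divides $m$, the sums of $m/d$ fibres form a rational subvariety of $X^{(m)}$ of dimension $nm/d$. Also, by adding free points to the cycles of a fixed uniruled subvariety one gets uniruled subvarieties of bounded codimension. Both constructions repeat a phenomenon of lower degree, and primitivity excludes such repetitions.

\subsection{Connections with arithmetic}
Suppose that $X$ is defined over a number field $\kappa$. A closed point of $X$ is \emph{primitive} if there is no field strictly between $\kappa$ and its residue field. A closed point of degree $m$ is a $\kappa$-rational point of $X^{(m)}$, and we let $\delta_m(X,\kappa)$ be the dimension of the Zariski closure in $X^{(m)}$ of the set of primitive points of degree $m$. When there are infinitely many such points, this is the number of parameters on which they depend. The link with geometry is the following statement.

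\begin{conjecture}[Bombieri--Lang]\label{ConjBL}
The rational points of a positive-dimensional variety of general type over a number field are not Zariski dense.
\end{conjecture}

Two proofs have recently been announced; see the introduction of \cite{GHX}. We use the conjecture only once, as an explicit hypothesis in Theorem \ref{ThmArith}(ii).

\subsection{Families of algebroid maps}
As in \cite{GFP}, an algebroid map to $X$ is a holomorphic map from a finite ramified covering of $\C$. We need a version with parameters. Let $Y$ be a connected complex manifold. An \emph{algebroid map of degree $m$ from $Y$ to $X$} is a triple $(B,f,\pi)$ where
\begin{itemize}
\item $B$ is an irreducible normal complex space,
\item $\pi\colon B\to Y$ is a finite surjective holomorphic map of degree $m$, and
\item $f\colon B\to X$ is holomorphic, and injective on a general fibre of $\pi$.
\end{itemize}
Sending $z$ to $f_*\pi^*(z)$ defines a holomorphic map $F\colon Y\to X^{(m)}$. We write $\rk f$ and $\rk F$ for the generic ranks, and we define $k(F)$ from the monodromy of $\pi$ as before. When $Y=\C\times U$, this is a family of algebroid curves parametrized by $U$, and $\rk F$ is the dimension of the set that it fills in $X^{(m)}$.

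\subsection{Main results}
Throughout, $X$ is a smooth complex projective variety of dimension $n\ge 2$, and $m\ge 2$.

\begin{theorem}[Large subvarieties]\label{ThmMain}
Let $V\subseteq X^{(m)}$ be a transitive subvariety with support $X$ such that
$$
\dim V\ \ge\ 2m+(n-2)\,k(V).
$$
\begin{itemize}
\item[(i)] If $X$ is of general type, then $V$ is of general type.
\item[(ii)] If $X$ is not uniruled, then $V$ is not uniruled.
\end{itemize}
\end{theorem}

For primitive $V$ the condition is $\dim V\ge 2m+n-2$. In (ii) this is optimal for all $m$ and $n$. In (i) it is optimal for $m=2$, and in general the coefficient of $k(V)$ cannot be taken smaller than $n-3$. See Section \ref{SecSharp}. If the support of $V$ is smaller than $X$, one applies the theorem to a resolution of the support.

The leading term $2m$ is correct for every variety of general type, and we also find the order of the next term. Let $s_m(X)$ be the largest dimension of a primitive subvariety of $X^{(m)}$ which has support $X$ and is not of general type.

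\begin{theorem}[The threshold]\label{ThmAsymp}
If $X$ is of general type, there are constants $c_1,c_2>0$ such that for all large $m$
$$
2m-c_1\sqrt m\ \le\ s_m(X)\ \le\ 2m-c_2\sqrt m .
$$
\end{theorem}

The bound of Theorem \ref{ThmMain} holds for transcendental families as well.

\begin{theorem}[Families of algebroid curves]\label{ThmAnalytic}
Let $U\subseteq\C^\ell$ be a domain and let $(B,f,\pi)$ be an algebroid map of degree $m$ from $\C\times U$ to $X$, such that $F$ is non-constant on some line $\C\times\{z'\}$. Assume either that $\Omega^1_X$ is ample, or that $X$ is of general type and $\rk f=n$. Then
$$
\rk F\ <\ 2m+(n-2)\,k(F).
$$
\end{theorem}

Every $X$ of general type has such families with monodromy $S_m$ and rank $2m-O(\sqrt m)$; see Section \ref{SecSharp}. The theorem does not exclude an individual Zariski dense entire curve in $X^{(m)}$. That question, raised in \cite{CCR}, is a case of the Green--Griffiths--Lang conjecture in dimension at least four, and we do not settle it.

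The proofs start from the trace of differential forms, which Mumford \cite{Mumford} used to study zero-cycles on surfaces. Our $X$ need not have any holomorphic $n$-form, so we take the trace of a \emph{local} one, contract it with $n-2$ tangent vectors, and raise the resulting $2$-form to the power $m$. The outcome has no poles along the branch locus. It is also multilinear in the values of the local form at the $m$ points of the cycle, and therefore globalizes. A lemma on field extensions shows that it is non-zero in the stated range.

\subsection{Applications}
The first two applications have no hypothesis on monodromy.

\begin{theorem}[Subvarieties of small codimension]\label{ThmCodim}
Let $h\ge 1$ and suppose that all subvarieties of $X^{(h)}$ are of general type. Then for every $m$, all subvarieties of $X^{(m)}$ of codimension at most $(n-2)\lceil (h+1)/2\rceil$ are of general type.
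\end{theorem}

The case $h=1$ is the first result of \cite{CCR} quoted above, with a weaker hypothesis in place of the ampleness of $\Omega^1_X$.

\begin{theorem}[Intermediate hyperbolicity]\label{ThmInter}
Suppose that $\Omega^1_X$ is ample.
\begin{itemize}
\item[(i)] Every holomorphic map $\C^p\to X^{(m)}$ has rank less than $(n+2)m/2$.
\item[(ii)] If $U\subseteq \C^\ell$ is a domain, every holomorphic map $\C\times U\to X^{(m)}$ which is non-constant on some line $\C\times\{z'\}$ has rank less than $nm-(n-2)\lceil (h(X)+1)/2\rceil$.
\end{itemize}
\end{theorem}

For compact ball quotients, (i) improves the second result of \cite{CCR} quoted above. Next, we extend to all degrees Pirola's theorem \cite{Pirola} that rational curves on Kummer varieties are rigid, which is the case $m=2$ of the following statement.

\begin{corollary}\label{CorAb}
Let $X$ be an abelian variety. A primitive uniruled subvariety of a fibre of the addition map $X^{(m)}\to X$ has dimension at most $2m-3$.
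\end{corollary}

Finally, we return to algebraic points.

\begin{theorem}[Primitive points]\label{ThmArith}
Suppose that $X$ is defined over a number field $\kappa\subseteq\C$ and that all its complex subvarieties are of general type.
\begin{itemize}
\item[(i)] After a finite extension of $\kappa$, there is $c_1>0$ such that $\delta_m(X,\kappa)\ge 2m-c_1\sqrt m$ for all large $m$.
\item[(ii)] Assume Conjecture \ref{ConjBL}. Then $\delta_m(X,\kappa)\le 2m+n-3$ for all $m\ge 2$. If $\Omega^1_X$ is ample, there is moreover $c_2>0$ such that $\delta_m(X,\kappa)\le 2m-c_2\sqrt m$ for all large $m$.
\end{itemize}
\end{theorem}

\section{Traces and a tensor without poles}

\subsection{Basic notation}\label{SecNotation}
Fix an algebroid map $(B,f,\pi)$ of degree $m$ from $Y$ to $X$, and put $k=k(F)$. We consider two cases. In the \emph{algebraic case}, $Y$ is a projective resolution of a transitive subvariety $V\subseteq X^{(m)}$ with support $X$, and $B$ is the normalization of $Y$ in the function field of $I_V$. In the \emph{analytic case}, $Y=\C\times U$.

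Let $K\subseteq L$ be the fields of meromorphic functions of $Y$ and $B$. Since $f$ separates the points of a general fibre, $[L:K]=m$. If $H$ is an intermediate field, the values of a primitive element of $H/K$ divide the sheets of $\pi$ into $[H:K]$ blocks, which are permuted by monodromy. Hence
\begin{equation}\label{EqnSubfields}
[H:K]\le k\qquad\text{for every field $H$ with } K\subseteq H\subsetneq L .
\end{equation}

Let $Y^\circ\subseteq Y$ be the complement of the branch locus. Near a point of $Y^\circ$ we denote the local sections of $\pi$ by $\beta_1,\dots,\beta_m$, and we put $f_i=f\circ\beta_i$. The same subscript notation is used for functions on $B$. At a general point, $dF=(df_1,\dots,df_m)$.

Outside an analytic subset of codimension at least $2$, every point of $Y$ has arbitrarily small polydisc neighbourhoods $D$ over which $B$ is a disjoint union of coverings of the form $(\zeta,z')\mapsto(\zeta^\nu,z')$. We call such polydiscs \emph{standard}. Let $\xi$ be the function on $\pi^{-1}(D)$ given on each component by $\zeta$ plus a constant, these constants being far apart. Then every holomorphic function on $\pi^{-1}(D)$ is a polynomial in $\xi$ with coefficients in $\Ocal(D)$. Put
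$$
J_j=\prod_{i\ne j}(\xi_j-\xi_i).
$$
The product $J_1\cdots J_m$ is an equation on $D$ for the \emph{discriminant divisor} $\Delta$, the push-forward of the ramification divisor of $\pi$.

If $\omega$ is a holomorphic form on $\pi^{-1}(D)$, then $\Tr\omega=\sum_i\beta_i^*\omega$ extends holomorphically to $D$. Indeed, the trace of $\zeta^jd\zeta$ vanishes unless $\nu$ divides $j+1$, and in that case $\zeta^jd\zeta$ comes from a holomorphic form on $D$.

\subsection{The tensor}
Let $\omega$ be an $r$-form on an open set $\pi^{-1}(D)$, with $r\ge 2$. For tangent vectors $w=(w_1,\dots,w_{r-2})$ at a point of $D\cap Y^\circ$ and a non-empty set $I\subseteq\{1,\dots,m\}$, define
$$
\eta_i(w)=(\beta_i^*\omega)(w_1,\dots,w_{r-2},\,\cdot\,,\,\cdot\,),\qquad
\Psi_I(\omega;w)=\bigwedge_{i\in I}\eta_i(w).
$$
Thus $\Psi_I$ is a $2|I|$-form depending polynomially on $w$. The order of the factors does not matter, as they are $2$-forms. When $I=\{1,\dots,m\}$ we write $\Psi$; this tensor does not depend on the numbering of the sheets.

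\begin{proposition}[Regularity]\label{PropReg}
Let $D$ be standard, and let $\omega$ be a holomorphic $r$-form on $\pi^{-1}(D)$ which at each point is a product of $r$ covectors. Then the coefficients of
$$
\Big(\prod_{j\notin I}J_j\Big)\,\Psi_I(\omega;w)
$$
are bounded near every point of $D$. In particular, $\Psi(\omega;w)$ extends holomorphically to $D$.
\end{proposition}

\begin{proof}
Write $P(T)=\prod_{j\notin I}(T-\xi_j)=\sum_l p_lT^l$. The $p_l$ are bounded and the forms $\Tr(\xi^l\omega)$ are holomorphic on $D$. So the $2$-form
$$
\sum_l p_l\,\Tr(\xi^l\omega)(w_1,\dots,w_{r-2},\,\cdot\,,\,\cdot\,)=\sum_{i\in I}P(\xi_i)\,\eta_i(w)
$$
has locally bounded coefficients. A contraction of a decomposable form is decomposable, so $\eta_i\wedge\eta_i=0$. The $|I|$-th exterior power of our $2$-form is therefore
$$
|I|!\,\Big(\prod_{i\in I,\ j\notin I}(\xi_i-\xi_j)\Big)\Psi_I(\omega;w).
$$
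Finally, $\prod_{j\notin I}J_j$ is a bounded multiple of the product in parentheses.
\end{proof}

\subsection{Non-vanishing}
The next lemma is in the spirit of the linear form of Kneser's theorem \cite{HLX}. Its proof uses a classical property of an element of maximal rank in a linear space of matrices (cf.\ \cite{Flanders}).

\begin{lemma}\label{LemmaFields}
Let $L/K$ be an extension of infinite fields of degree $m$ satisfying \eqref{EqnSubfields}. Let $M$ be an $L$-vector space of dimension $r$, and let $W$ be a $K$-subspace which spans $M$ over $L$. For $0\le j\le r$ there are $L$-linearly independent $w_1,\dots,w_j\in W$ such that
$$
\codim_K\big(W+Lw_1+\dots+Lw_j\big)\ \le\ \max\{0,\ \codim_KW-j(m-k)\}.
$$
\end{lemma}

\begin{proof}
It is enough to treat $j=1$, since we can then continue with the image of $W$ in $M/Lw_1$. For $w\in W$ consider the $K$-linear map
$$
\phi_w\colon L\to M/W,\qquad x\mapsto xw .
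$$
It depends $K$-linearly on $w$. Choose $w\ne0$ such that its rank $\rho$ is maximal.

We claim that $\phi_{w'}(\ker\phi_w)\subseteq\operatorname{im}\phi_w$ for all $w'\in W$. Suppose that $x\in\ker\phi_w$ violates this, and take $x_1,\dots,x_\rho$ mapping to a basis of $\operatorname{im}\phi_w$. The vectors
$$
\phi_{w+tw'}(x_1),\ \dots,\ \phi_{w+tw'}(x_\rho),\ \phi_{w'}(x)
$$
are independent for $t=0$, hence also for some $t\in K^\times$. As $\phi_{w'}(x)=\phi_{w+tw'}(x/t)$, this contradicts the maximality of $\rho$.

Put $W'=W+Lw$ and $H=\{x\in L: xW'\subseteq W'\}$. Then $H$ is a $K$-subalgebra of $L$, hence a field, and it contains $\ker\phi_w$ by the claim. If $H=L$, then $W'$ is an $L$-subspace containing $W$, so $W'=M$. Otherwise $\dim_K\ker\phi_w\le k$, and $\dim_KW'/W=\rho\ge m-k$.
\end{proof}

\begin{proposition}[Non-vanishing]\label{PropNonzero}
Suppose that $r=\rk f\ge 2$, and let $e$ be an integer with $0\le e<m$ and
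$$
\rk F\ \ge\ 2m+(r-2)k-e .
$$
At a general point $z\in Y^\circ$ there are tangent vectors $w=(w_1,\dots,w_{r-2})$ and a set $I$ with $|I|=m-e$ having the following property. If for each $i$ the value of $\beta_i^*\omega$ at $z$ is non-zero and is the pull-back under $df_i$ of an $r$-form, then $\Psi_I(\omega;w)\ne0$.
\end{proposition}

\begin{proof}
The meromorphic sections of $f^*T_X$ are those of $\pi_*f^*T_X$, whose fibre at $z\in Y^\circ$ is $\bigoplus_iT_{X,f_i(z)}$. So finitely many of them are $K$-linearly independent exactly when their values in this sum are independent for general $z$.

A meromorphic vector field on $Y$ lifts to one on $B$, and $df$ turns the lift into a meromorphic section of $f^*T_X$. Let $W$ be the $K$-space of these sections and let $M=LW$. Then $\dim_KW=\rk F$ and $\dim_LM=r$. Lemma \ref{LemmaFields} with $j=r-2$ gives vector fields $w_1,\dots,w_{r-2}$, with $L$-independent images, such that $W+\sum_jL\,df(w_j)$ has codimension at most $e$ in $M$. Indeed,
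$$
(rm-\rk F)-(r-2)(m-k)=2m+(r-2)k-\rk F\le e .
$$

Evaluate at a general $z$. The spaces
$$
E_i=df_i(T_{Y,z})\big/\langle df_i(w_1),\dots,df_i(w_{r-2})\rangle
$$
have dimension $2$, and the image of $T_{Y,z}\to\bigoplus_iE_i$ has codimension at most $e$. Its annihilator in $\bigoplus_iE_i^*$ has dimension at most $e$, so it projects injectively to the sum of some $e$ of the summands. Let $I$ index the remaining ones. The annihilator meets $\bigoplus_{i\in I}E_i^*$ trivially, which means that $T_{Y,z}\to\bigoplus_{i\in I}E_i$ is surjective.

Each $\eta_i(w)$ is the pull-back of a non-zero $2$-form on $E_i$. Hence $\Psi_I(\omega;w)$ is the pull-back of a volume form under a surjection.
\end{proof}

\subsection{The global statement}
In the algebraic case, put $N(E)=\pi_*f^*E$ for a divisor $E$ on $X$. The map $N$ is additive and preserves effectivity and linear equivalence. If $\Acal=\Ocal_X(A)$ is ample, then $\Acal^{\boxtimes m}$ descends to an ample line sheaf $\Acal^{(m)}$ on $X^{(m)}$, and $\Ocal_Y(N(A))=F^*\Acal^{(m)}$ is big. It follows that $N$ preserves bigness and pseudo-effectivity. Let $K_X$ be the divisor of a non-zero rational $n$-form $\omega_X$.

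\begin{theorem}\label{ThmTensor}
In the algebraic case, let $0\le e<m$ and suppose that $\dim V\ge 2m+(n-2)k-e$. Then for some $a,b\ge1$ there is a non-zero morphism
$$
\Ocal_Y\big((m-e)N(K_X)-e\Delta\big)^{\otimes a}\longrightarrow(\Omega^1_Y)^{\otimes b}.
$$
If $e=0$, then $\Psi(f^*\omega_X;\,\cdot\,)$ is itself a non-zero holomorphic section of
$$
(S^m\Omega^1_Y)^{\otimes(n-2)}\otimes\Omega^{2m}_Y\otimes\Ocal_Y(-N(K_X)).
$$
\end{theorem}

\begin{proof}
Take $z$ and $I$ from Proposition \ref{PropNonzero}, with $r=n$. We view $\Psi_I=\Psi_I(f^*\omega_X;\,\cdot\,)$ as a non-zero germ of a homogeneous polynomial function on the fibres of a direct sum of copies of $T_Y$. Its analytic continuations along loops in $Y^\circ$ are the germs $\Psi_{\sigma I}$ with $\sigma\in G_V$. Hence
$$
\Phi=\prod_{\sigma\in G_V}\Psi_{\sigma I}
$$
is non-zero, and is single-valued and meromorphic on $Y^\circ$. Put $a=|G_V|/m$. By transitivity, each index belongs to $\sigma I$ for exactly $a(m-e)$ elements $\sigma$, and is omitted for the other $ae$.

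Over a small standard polydisc write $f^*\omega_X=\lambda\omega$, where $\omega$ is on each component the pull-back of a local generator of $\Omega_X^n$. Then $\lambda_1\cdots\lambda_m$ is an equation for $N(K_X)$. By Proposition \ref{PropReg},
$$
(\lambda_1\cdots\lambda_m)^{-a(m-e)}\,(J_1\cdots J_m)^{ae}\,\Phi
$$
is locally bounded. By the extension theorems of Riemann and Hartogs, $\Phi$ is a holomorphic tensor on $Y$ with values in $\Ocal_Y(-a(m-e)N(K_X)+ae\Delta)$. A symmetric power of a direct sum of copies of $\Omega^1_Y$ embeds in a direct sum of copies of a tensor power of $\Omega^1_Y$, and we project to a summand where $\Phi$ is non-zero. When $e=0$, the same argument applies directly to $\Psi$.
\end{proof}

\section{Proof of the main results}

\subsection{Large subvarieties}
We will use the following criterion, which is Theorem 7.11 of \cite{CP} with empty boundary.

\begin{theorem}[Campana--P\u aun]\label{ThmCP}
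Let $Y$ be a smooth complex projective variety. If a big line sheaf has a non-zero morphism to $(\Omega^1_Y)^{\otimes b}$ for some $b\ge1$, then $Y$ is of general type.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We apply Theorem \ref{ThmTensor} with $e=0$. If $K_X$ is big then so is $N(K_X)$, and (i) follows from Theorem \ref{ThmCP}.

For (ii), the divisor $K_X$ is pseudo-effective by \cite{BDPP}, and hence so is $N(K_X)$. Suppose that $Y$ is uniruled. Through a general point $z$ there is a curve $\gamma\colon\Pro^1\to Y$ such that $\gamma(0)=z$, the vector $v=\gamma'(0)$ is non-zero, and $\gamma^*T_Y$ is globally generated.

The vector $v$ extends to a section of $\gamma^*T_Y$ vanishing at $\infty$, namely the image of the translation vector field of $\Pro^1$. Any vectors $w_1,\dots,w_{n-2},u_2,\dots,u_{2m}\in T_{Y,z}$ also extend to global sections. Then $\Psi(w)(v,u_2,\dots,u_{2m})$ is a section of $\gamma^*\Ocal_Y(-N(K_X))$ which has a zero. This line sheaf has degree at most $0$, so the section vanishes identically. Thus $v$ lies in the kernel of the form $\Psi(w)$ for every $w$.

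For $w$ in a dense open subset of $T_{Y,z}^{n-2}$ we have $\Psi(w)\neq0$, and then its kernel is the kernel of $T_{Y,z}\to\bigoplus_iE_i$, in the notation of the proof of Proposition \ref{PropNonzero}. Therefore
$$
df_i(v)\in\langle df_i(w_1),\dots,df_i(w_{n-2})\rangle
$$
for all $i$ and general $w$. As $df_i$ is surjective, the right side is a general subspace of codimension $2$. Hence $df_i(v)=0$ for all $i$, which is absurd because $dF$ is injective at $z$.
\end{proof}

\subsection{The threshold}
To go below $2m$ we use Theorem \ref{ThmTensor} with $e>0$, and this requires a bound for $\Delta$. The next lemma is a variant of the ramification bound of \cite{GFP}, which corresponds to $t=m-1$.

\begin{lemma}\label{LemmaDisc}
In the algebraic case, suppose that a general cycle of $V$ imposes independent conditions on $|tA|$. Then $2tN(A)-\Delta$ is linearly equivalent to an effective divisor.
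\end{lemma}

\begin{proof}
For suitable sections $s_1,\dots,s_m$ of $\Ocal_X(tA)$, the expression $\det(s_j\circ f_i)^2$ is a non-zero section of $\Ocal_Y(2tN(A))$. Over a small standard polydisc each $s_j\circ f$ is, after trivialization, a polynomial in $\xi$ with holomorphic coefficients. So the section is divisible by $\prod_{i<j}(\xi_i-\xi_j)^2$.
\end{proof}

We also need the following case of the theorem of Hou, Leung, and Xiang \cite{HLX}. If $L/K$ is separable of degree $m$ and has no proper intermediate field, and $M_1,M_2\subseteq L$ are non-zero $K$-subspaces, then the span of their products satisfies
\begin{equation}\label{EqnCD}
\dim_K M_1M_2\ \ge\ \min\{m,\ \dim_K M_1+\dim_K M_2-1\}.
\end{equation}

\begin{proposition}\label{PropSqrt}
Let $A$ be a base point free divisor on $X$ which maps $X$ birationally onto its image, and suppose that $bK_X-A$ is linearly equivalent to an effective divisor, with $b\ge1$. If $m$ is large in terms of $n$ and $b$, then every primitive $V\subseteq X^{(m)}$ with support $X$ and
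$$
\dim V\ \ge\ 2m-\frac{\sqrt m}{10\,b\sqrt n}
$$
is of general type.
\end{proposition}

\begin{proof}
Take general sections $s_0,\dots,s_n$ of $\Ocal_X(A)$ and put $y_j=f^*(s_j/s_0)\in L$. These sections define a generically finite morphism $X\to\Pro^n$, so $\dim V$ is the transcendence degree over $\C$ of the field generated by all the $K$-conjugates of $y_1,\dots,y_n$. Also, $y_1$ has degree $m$ over $K$. Let $d=\lfloor\sqrt{m/(2n)}\rfloor$.

Suppose that for each $j\ge2$ there is a non-zero polynomial $P_j$ in two variables over $K$, of degree at most $d$, with $P_j(y_1,y_j)=0$. Since $d<m$, the polynomial $P_j(y_1,\cdot)$ is non-zero. So every conjugate of every $y_j$ is algebraic over the field generated by the $m$ conjugates of $y_1$ and the coefficients of the $P_j$. For large $m$ this gives
$$
\dim V\le m+(n-1)\binom{d+2}{2}\le\frac{3m}{2},
$$
contrary to the hypothesis.

Hence, for some $j$, the polynomials of degree at most $d$ in $y_1,y_j$ form a $K$-subspace of $L$ of dimension $\binom{d+2}{2}\ge1+d^2/2$. By \eqref{EqnCD}, its power of exponent $\lceil 2m/d^2\rceil$ is all of $L$. So Lemma \ref{LemmaDisc} applies with
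$$
t=d\lceil 2m/d^2\rceil\le 2m/d+d\le 4\sqrt{nm},
$$
where again $m$ is large.

Let $e=\max\{0,\,2m+n-2-\dim V\}$, so that $e\le n+\sqrt m/(10b\sqrt n)$. The divisor $(m-e)N(K_X)-e\Delta$ is $\Q$-linearly equivalent to the sum of an effective $\Q$-divisor and
$$
\Big(\frac{m-e}{b}-2te\Big)N(A).
$$
Here $N(A)$ is big, and its coefficient is at least $m/(5b)-O(\sqrt m)$, with an implied constant depending only on $n$ and $b$. We conclude by Theorems \ref{ThmTensor} and \ref{ThmCP}.
\end{proof}

\begin{remark}\label{RmkField}
The integer $k$ has entered only through \eqref{EqnSubfields}. Suppose that $X$, $Y$, $B$, the maps between them, and $A$ are defined over a subfield $\kappa\subseteq\C$. We can then run the linear algebra of Propositions \ref{PropNonzero} and \ref{PropSqrt} over $K=\kappa(Y)$ and $L=\kappa(B)$, using vector fields and sections defined over $\kappa$. So if $V$ is transitive and $\kappa(B)/\kappa(Y)$ has no proper intermediate field, Theorem \ref{ThmMain} and Proposition \ref{PropSqrt} apply as if $V$ were primitive.
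\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmAsymp}]
Fix a very ample divisor $A$. The upper bound follows from Proposition \ref{PropSqrt}, since $K_X$ is big.

For the lower bound let $S$ be a smooth intersection of $n-2$ members of $|A|$, let $q$ be its irregularity, and write $A$ also for $A|_S$. Note that $K_S.A>0$. For large $t$, the smooth curves $C\in|tA|$ on $S$ have genus $g=g_t$, where
$$
g=\frac{t^2A^2+tK_S.A}{2}+1,\qquad \dim|tA|=g-tK_S.A+\chi(\Ocal_S)-2 .
$$
Choose the largest $t$ with $g_t+q+3\le m$. Then $t=O(\sqrt m)$ and $m-g=O(\sqrt m)$, so
\begin{equation}\label{EqnSystem}
\dim|tA|=m-O(\sqrt m).
\end{equation}

Call $\Lcal\in\Pic^m(C)$ \emph{good} if
$$
H^0(C,\Ocal_C(C)\otimes\Lcal^{-1})=0\quad\text{and}\quad H^0(C,\Omega^1_C(x+y)\otimes\Lcal^{-1})=0\ \text{ for all }x,y\in C.
$$
This is an open condition on $(C,\Lcal)$. The first requirement fails on a set of dimension at most $C^2-m<2g-m$, and the second on a set of dimension at most $2g-m+2$. Therefore
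\begin{equation}\label{EqnBad}
\dim\{\Lcal\in\Pic^m(C):\Lcal\text{ is not good}\}<g-q .
\end{equation}
A good $\Lcal$ is very ample and has $\dim|\Lcal|=m-g$. By the first requirement, a reduced member of $|\Lcal|$ lies on no curve of $|tA|$ other than $C$. So the union of the $C^{(m)}$ has dimension $m+\dim|tA|=2m-O(\sqrt m)$.

Now let $S$ vary as well, and let $V$ be the closure of the union of all the resulting $C^{(m)}$. The curves form an irreducible family, so the preimage of $V$ in $X^m$ is irreducible. Thus $G_V=S_m$. The support of $V$ is $X$, and $V$ is uniruled because $m>g$. Hence $s_m(X)\ge\dim V\ge 2m-O(\sqrt m)$.
\end{proof}

\subsection{Families of algebroid curves}

\begin{proof}[Proof of Theorem \ref{ThmAnalytic}]
Suppose that $\rk F\ge2m+(n-2)k$, and let $r=\rk f$. Since $\rk F\le rm$, we have $r\ge2$, and Proposition \ref{PropNonzero} applies with $e=0$.

Fix a very ample line sheaf $\Acal$ with a Fubini--Study metric. For some $b\geq 1$ there is a section
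$$
\tau\in H^0(X,S^b\Omega^r_X\otimes\Acal^{-1})
$$
whose pull-back to $B$, as a twisted differential, is not identically zero. Indeed, if $\Omega^1_X$ is ample this sheaf is globally generated for large $b$. In the other case $r=n$, and we use that $K_X$ is big.

At a general point of $Y^\circ$ the map $f_i^*\Omega^r_X\to\Omega^r_Y$ has rank one. So we can write $f_i^*\tau=\theta_i^{\,b}\otimes\alpha_i$, with $\theta_i$ in its image and $\alpha_i$ in $f_i^*\Acal^{-1}$. For constant vector fields $w=(w_1,\dots,w_{r-2})$ and $u=(u_1,\dots,u_{2m})$ on $Y=\C\times U$, put
$$
\psi=\Big(\big(\theta_1(w,\cdot,\cdot)\wedge\dots\wedge\theta_m(w,\cdot,\cdot)\big)(u)\Big)^{b}\ \alpha_1\otimes\dots\otimes\alpha_m .
$$
This is independent of the factorizations and of the numbering, and takes values in the dual of $F^*\Acal^{(m)}$. By Proposition \ref{PropNonzero} we can choose $w$ and $u$ so that $\psi\not\equiv0$.

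The section $\psi$ is holomorphic on all of $Y$. To see this, note that the image of $f^*\Omega^r_X\to\Omega^r_B$ is torsion free of rank one on the smooth locus of $B$, hence invertible outside codimension $2$. A local generator $\omega$ is decomposable at every point, by continuity, and $f^*\tau=\omega^b\otimes\alpha$ with $\alpha$ holomorphic. So Proposition \ref{PropReg} and Hartogs' theorem apply.

Give $F^*\Acal^{(m)}$ the product metric. Its local weights $\varphi$ are continuous and plurisubharmonic, and locally $\|\psi\|=|\psi|e^{\varphi}$. Let $\nabla^2$ be the Euclidean Laplacian of $Y$. On $Y^\circ$, the function $\nabla^2\varphi$ is a positive constant times $\sum_i\|df_i\|^2$. On the other hand, since $X$ is compact and $w,u$ are constant, $\|\psi\|$ is at most a constant times $\prod_i\|df_i\|^{rb}$. By the inequality of arithmetic and geometric means, the plurisubharmonic function
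$$
v=\frac{2}{rbm}\log\|\psi\|
$$
satisfies $\nabla^2v\ge\epsilon e^{v}$ on $Y^\circ$ for some $\epsilon>0$. This holds on all of $Y$ as an inequality of measures, because $\nabla^2v\ge0$ and $Y\setminus Y^\circ$ is Lebesgue null. Note that $e^v$ is continuous.

We now argue as in the Ahlfors--Schwarz lemma. On a ball $|z-z_*|<\rho$ relatively compact in $Y$, the function
$$
v_0=\log\frac{(8\ell+16)\rho^2}{\epsilon\,(\rho^2-|z-z_*|^2)^2}
$$
satisfies $\nabla^2v_0\le\epsilon e^{v_0}$. The open set $\{v>v_0\}$ is relatively compact in the ball, and $v-v_0$ is subharmonic on it with boundary values $0$. So this set is empty, and $v(z_*)\le\log((8\ell+16)/(\epsilon\rho^2))$.

For $z'\in U$ the same $\rho$ works at every point of $\C\times\{z'\}$. Thus $v$ is bounded above on this line, and so it is constant there. For general $z'$ the constant is finite. Then $\varphi$ is harmonic along the line, so all the $f_i$ have derivative zero along it. By continuity, $F$ is constant on every line $\C\times\{z'\}$, a contradiction.
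\end{proof}

\subsection{Sharpness}\label{SecSharp}
Let $S$ be a K3 surface containing a smooth curve $C_0$ of genus $m-1$. Let $X=S\times X_0$, with $X_0$ not uniruled of dimension $n-2$. The system $|C_0|$ has dimension $m-1$. A general effective divisor $D$ of degree $m$ on a smooth $C\in|C_0|$ lies on no other member, since $\Ocal_C(C)\simeq\Omega^1_C$ and $H^0(C,\Omega^1_C(-D))=0$. So the cycles $D\times\{x\}$ are dense in a subvariety of $X^{(m)}$ of dimension $2m+n-3$. It is uniruled, with support $X$ and monodromy $S_m$. Thus Theorem \ref{ThmMain}(ii) is optimal in the primitive case.

Next let $X=C\times X_1$, with $C$ of genus $2$ and $X_1$ of general type. Then $V_1=C^{(2)}\times X_1\subseteq X^{(2)}$ has dimension $n+1$ and is not of general type. For $m=2k$, the sums of $k$ cycles of $V_1$ form a transitive subvariety $V$ with support $X$ which is not of general type. It has $k(V)=k$ and $\dim V=2m+(n-3)k$.

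Finally, in the proof of Theorem \ref{ThmAsymp}, the systems $|\Lcal|$ form a projective bundle over the variety of good pairs $(C,\Lcal)$. Trivializing it over a small ball $U'$ gives a map $\C^{m-g}\times U'\to X^{(m)}$ of rank $2m-O(\sqrt m)$. Its monodromy is $S_m$, because this is the monodromy of the hyperplane sections of a smooth curve \cite[Ch.~III, \S1]{ACGH}. So the term $2m$ in Theorem \ref{ThmAnalytic} is asymptotically optimal.

\section{Applications}

\subsection{Arbitrary monodromy}
Let $Y$ be a connected complex manifold and let $F\colon Y\to X^{(m)}$ be holomorphic. The normalized components of $\{(z,x):x\in F(z)\}$ define algebroid maps of degrees $m_a\ge1$, with associated maps $F_a\colon Y\to X^{(m_a)}$. There are multiplicities $\mu_a\geq 1$ such that
\begin{equation}\label{EqnDecomp}
F=\sum_a\mu_aF_a,\qquad m=\sum_a\mu_am_a,\qquad \rk F\le\sum_a\rk F_a .
\end{equation}
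Since $\rk F_a\le nm_a$ for all $a$, we get for each index $a$ the implication
\begin{equation}\label{EqnOneOrbit}
\rk F_a<2m_a+(n-2)\lfloor m_a/2\rfloor\quad\Longrightarrow\quad nm-\rk F>(n-2)\lceil m_a/2\rceil .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmCodim}]
Let $V\subseteq X^{(m)}$ be a subvariety not of general type. Apply \eqref{EqnDecomp} to a resolution $Y$ of $V$, and let $V_a=F_a(Y)$; these are transitive. We may assume that $Y$ maps to resolutions $Y_a$ of the $V_a$. The map $Y\to\prod_aY_a$ is generically finite onto its image. The tensor product of the pull-backs of the canonical sheaves of the $Y_a$ has a non-zero morphism to a tensor power of $\Omega^1_Y$, and it is big if all the $Y_a$ are of general type. By Theorem \ref{ThmCP}, some $V_a$ is not of general type.

For $j\le h$ the variety $X^{(j)}$ embeds in $X^{(h)}$. Hence $m_a\ge h+1$, and the support of $V_a$ is of general type. If the support has dimension at least $2$, Theorem \ref{ThmMain} applied to its resolution gives
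$$
\dim V_a<2m_a+(n-2)\lfloor m_a/2\rfloor.
$$
Otherwise $\dim V_a\le m_a$ and the same inequality holds. By \eqref{EqnOneOrbit}, $\codim V>(n-2)\lceil(h+1)/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmInter}]
As $\Omega^1_X$ is ample, $h(X)\ge1$. If a map $F_a$ in \eqref{EqnDecomp} is non-constant on an entire coordinate line, then $m_a\ge h(X)+1\ge2$, and Theorem \ref{ThmAnalytic} gives $\rk F_a<2m_a+(n-2)\lfloor m_a/2\rfloor$. In (i) this applies to every non-constant $F_a$, and we sum over $a$. In (ii) it applies to at least one $F_a$, and we use \eqref{EqnOneOrbit}.
\end{proof}

\subsection{Abelian varieties}

\begin{proof}[Proof of Corollary \ref{CorAb}]
Let $V_0$ be such a subvariety, and let $V$ be the union of its translates by points of $X$. The map $V_0\times X\to V$ is finite, because translation by $x$ changes the sum of a cycle by $mx$. So $V$ is uniruled of dimension $\dim V_0+n$, with support $X$. Its monodromy group contains $G_{V_0}$ and is therefore primitive. Theorem \ref{ThmMain}(ii) gives $\dim V\le2m+n-3$.
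\end{proof}

\subsection{Primitive algebraic points}

\begin{proof}[Proof of Theorem \ref{ThmArith}(i)]
We keep $S$, $q$, $t$ and $g$ from the proof of Theorem \ref{ThmAsymp}. Enlarge $\kappa$, independently of $m$, so that $A$, $S$ and two distinct points $P,Q\in S$ are defined over it. Let $\Lambda$ be the space of smooth curves of $|tA|$ through $P$ and $Q$. It is open in a projective space over $\kappa$ of dimension $\dim|tA|-2$.

In the Jacobian of the generic curve over $\C(\Lambda)$, let $\mathcal J$ be the identity component of the Zariski closure of the group generated by $P-Q$. After shrinking $\Lambda$, it extends to an abelian subscheme of the relative Jacobian. For some $j\ge1$, the multiples of the section $j(P-Q)$ lie in $\mathcal J$ and are Zariski dense in it. We claim that $\mathcal J$ has relative dimension at least $g-q$.

For large $t$, a general pencil of curves through $P$ and $Q$ is a Lefschetz pencil. Indeed, its base locus is reduced, and the following conditions have codimension at least $2$: being singular at $P$ or $Q$, having a non-nodal singularity, and having two singular points. By Lefschetz theory \cite[Ch.~2--3]{Voisin}, the monodromy representation of the pencil on $H_1(C,\Q)$ is the sum of two parts. One is trivial and corresponds to $\Pic^0(S)\subseteq\Pic^0(C)$. The other is non-trivial and irreducible of dimension $2(g-q)$, and it is spanned by the vanishing cycles. These cycles are conjugate up to sign, so none of them is zero, and all members of the pencil are irreducible.

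If the claim fails, $\mathcal J$ is therefore contained in $\Pic^0(S)$ over the pencil. Then $j(P-Q)$ defines a map $\Pro^1\to\Pic^0(S)$, which must be constant. Blow up the base points of the pencil, and let $E_P,E_Q$ be the exceptional curves over $P,Q$. It follows that $j(E_P-E_Q)$ is numerically equivalent to a divisor supported on fibres, hence to a multiple of a fibre. This is impossible because its self-intersection is $-2j^2$. The claim is proved.

Let $Z$ be the translate of $\mathcal J$ by $\Ocal_C(mP)$ in the relative Picard variety of degree $m$. The pairs
$$
(C,\Lcal),\qquad C\in\Lambda(\kappa),\quad \Lcal=\Ocal_C\big(mP+ij(P-Q)\big),\quad i\in\mathbb Z,
$$
are Zariski dense in $Z$. By the claim and \eqref{EqnBad}, the good ones among them are still dense. For each of these, $\Lcal$ is very ample and defined over $\kappa$, and the divisors of $|\Lcal|$ have monodromy $S_m$ \cite[Ch.~III, \S1]{ACGH}. By Hilbert's irreducibility theorem, closed points of degree $m$ with Galois group $S_m$ are Zariski dense in $|\Lcal|$. Such points are primitive.

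The closure of the primitive points thus contains the image of the $\Pro^{m-g}$-bundle formed by the systems $|\Lcal|$ over the good part of $Z$. This bundle maps generically injectively to $S^{(m)}$. By \eqref{EqnSystem},
$$
\delta_m(X,\kappa)\ \ge\ (\dim|tA|-2)+(g-q)+(m-g)\ =\ 2m-O(\sqrt m).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmArith}(ii)]
Let $V$ be a positive-dimensional component of the closure of the primitive points of degree $m$. Its $\kappa$-points are dense. So it is geometrically irreducible and, by Conjecture \ref{ConjBL}, not of general type.

Consider the covering $I_V\to V$ over a smooth dense open subset where it is \'etale. This subset contains a primitive point. The Galois group of that point is a primitive subgroup of the arithmetic monodromy group, so the latter is primitive too. The geometric monodromy group is normal in it, and is therefore trivial or transitive. If it were trivial, all the $m_a$ in \eqref{EqnDecomp} would equal $1$, and $V$ would be of general type as in the proof of Theorem \ref{ThmCodim}. Hence $V$ is transitive, and $\kappa(I_V)/\kappa(V)$ has no proper intermediate field.

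Let $X'$ be a resolution over $\kappa$ of the support of $V$, and let $r=\dim X'$. If $r=1$ then $\dim V\le m$. If $r\ge2$, then Theorem \ref{ThmMain} and Remark \ref{RmkField}, applied to $X'$, give $\dim V\le2m+r-3$. This proves the first bound.

Suppose now that $\Omega^1_X$ is ample, and fix a very ample divisor $A$ over $\kappa$. Choose $b$ such that $S^b\Omega^r_X\otimes\Ocal_X(-A)$ is globally generated for all $2\le r\le n$. Pulling back sections shows that $bK_{X'}-A|_{X'}$ is linearly equivalent to an effective divisor, with $b$ independent of $X'$. Proposition \ref{PropSqrt} and Remark \ref{RmkField} give the second bound, with $c_2=1/(10b\sqrt n)$.
\end{proof}

\end{document}
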